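\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{BK}{Theorem BK}
\newtheorem*{HV}{Hypothesis (V)}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title{On smooth integers with a growing number of nonzero digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b\ge2$ be an integer and write $\log_j$ for the $j$-fold iterated logarithm. Bugeaud proved that a large integer $N$, not divisible by $b$ and with at most three nonzero digits in base $b$, has a prime factor exceeding $(1-\eps)\log_2N\log_3N/\log_4N$. We prove the same bound, with the same constant, for integers with $o(\log_2N/\log_3N)$ nonzero digits. We also bound the $S$-part of $N$, effectively and uniformly in $S$ and in the number of digits. The main tool is a new estimate for simultaneous linear forms in $p$-adic logarithms.
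\end{abstract}

\maketitle

\section{Introduction and results}

About half of the binary digits of $3^m$ should be nonzero, but even the lower bound $m^{1/100}$ is not known for all large $m$. The classical estimate, due to Stewart \cite{St}, has order $\log m/\log\log m$; see \cite{Bu3} for a recent discussion. Much less is known when the prime factors may grow with the integer. This paper concerns the following form of a question raised by Bugeaud \cite{Bu1}.

\smallskip
\emph{How large must the greatest prime factor of an integer be, in terms of the size of this integer and of its number of nonzero digits?}
\smallskip

We fix a base $b\ge2$. For a positive integer $N$, let $P[N]$ be its greatest prime factor and $\omega(N)$ the number of its distinct prime factors. For a non-empty set $S=\{q_1,\dots,q_s\}$ of primes, let $[N]_S$ be the largest divisor of $N$ composed of primes from $S$. We write $\log_j$ for the $j$-fold iterated logarithm and put
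\[
Q=(\log q_1)\cdots(\log q_s),\qquad \Psi(N)=\log_2N\,\frac{\log_3N}{\log_4N}.
\]

The main theorem of \cite{Bu1} concerns large integers $N$ which are not divisible by $b$ and have at most three nonzero digits. It gives the effective bounds
\begin{equation}\label{three}
[N]_S\le N^{1-c(b,S)},\qquad P[N]>(1-\eps)\Psi(N).
\end{equation}
Bugeaud and Kaneko \cite{BK} extended the second one as follows.

\begin{BK}
Let $k\ge3$ and $\eps>0$. Every sufficiently large $N$ which is not divisible by $b$ and has $k$ nonzero digits satisfies
\[
P[N]>\Bigl(\frac1{k-2}-\eps\Bigr)\Psi(N).
\]
Moreover, with $c$ depending only on $b$ and $C$ absolute,
\begin{equation}\label{product}
\log_2N\le k\,\Bigl(c+\log k+\omega(N)\bigl(C+\log_2P[N]\bigr)+\log_2(k\log P[N])\Bigr).
\end{equation}
\end{BK}

In \eqref{product} the contribution of the primes is multiplied by the number of digits. The same loss occurs if the $S$-part is bounded by using one linear form in logarithms for each digit (compare \cite{Bu2}): the resulting exponent involves a power of $Q$ which grows with $k$. Our first result removes this loss.

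\begin{theorem}\label{Spart}
Let $b\ge2$ and $\eps>0$. There is an effectively computable number $c$, depending only on $b$ and $\eps$, with the following property. For every $k\ge1$, every set $S$ of $s\ge1$ primes, and every positive integer $N$ which is not divisible by $b$ and has at most $k$ nonzero digits in base $b$, we have
\[
[N]_S\le 3N^{1-\delta},\qquad\text{where}\quad \delta^{-1}=c^{\,s+k}\,\bigl(k^{6k}Q\bigr)^{1+\eps}.
\]
\end{theorem}

Taking for $S$ the set of prime divisors of $N\ge3$, we replace the product in \eqref{product} by a sum:
\begin{equation}\label{sum}
\log_2N\le(1+\eps)\Bigl(6k\log k+\sum_{q\mid N}\log_2q\Bigr)+c'(b,\eps)\,\bigl(k+\omega(N)\bigr).
\end{equation}
This leads to our main result.

\begin{theorem}\label{main}
Let $b\ge2$, $0<\eta<1/6$ and $\eps>0$. There is an effectively computable number $N_0$, depending only on $b,\eta,\eps$, such that every $N>N_0$ which is not divisible by $b$ and has at most
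\[
\eta\,\frac{\log\log N}{\log\log\log N}
\]
nonzero digits in base $b$ satisfies
\[
P[N]>(1-6\eta-\eps)\,\log\log N\,\frac{\log\log\log N}{\log\log\log\log N}.
\]
\end{theorem}

Thus the second bound in \eqref{three} remains true for $o(\log_2N/\log_3N)$ digits. Up to a constant factor, it persists until the number of digits reaches the order of Stewart's bound for the powers of a single integer. The choice $\eta=1/10$ gives the following statement.

\begin{corollary}\label{cor}
Every sufficiently large integer $N$ which is not divisible by $b$ and satisfies $P[N]\le\Psi(N)/3$ has more than $\log_2N/(10\log_3N)$ nonzero digits in base $b$.
\end{corollary}

For comparison, Corollary 1.4 of \cite{BK} reaches this order of magnitude for the number of digits when $P[N]\le\frac12\log_3N\log_4N/\log_5N$. Under the assumption $P[N]\le\log_2N/(2\log_4N)$ it gives $\log_3N$ digits.

Our results do not improve the order $\Psi(N)$ itself, even for three digits. For a fixed set of primes, Corollary 1.5 of \cite{BK} allows $1$ in place of our constant $1/6$. For fixed $k$ one would like to have $P[N]\gg\log N$ and an effective bound $[N]_S<N^\eps$. We obtain these in Section 4, but only under an $abc$ hypothesis. Everything else in the paper is unconditional.

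The proof treats all the truncations of the expansion of $N$ at once, by means of Theorem \ref{forms} below. Several of its ingredients are borrowed. Simultaneous linear forms in logarithms were studied by Loxton \cite{Lo}. The passage to a sublattice of exponentially large index is Matveev's device \cite{Ma}, used $p$-adically by Yu \cite{Yu}. We use Feldman's binomial polynomials, and determinants in the manner of Laurent \cite{La}. Giving each approximation its own variable and weight is Roth's idea; it has recently been applied to logarithms, see \cite{Ch} and the references there. In place of a zero estimate we use a positivity argument, modelled on the Zariski--Fujita theorem (see \cite{Laz}) and on \cite{EKL,EV}. We combine it with a count of ranks, which yields an exponential dependence on the number of primes without Kummer descent.

\section{Auxiliary results from Diophantine approximation}

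For a positive rational number $u/v$ in lowest terms, put $h(u/v)=\log\max\{u,v\}$. We write $v_p$ for the $p$-adic valuation.

\begin{theorem}\label{forms}
Let $p$ be a prime, let $s,r\ge1$, and put $d=s+r$. Let $\alpha_1,\dots,\alpha_s$ and $a_1,\dots,a_r$ be positive rational numbers which are $p$-adic units. Let $e_1,\dots,e_s$ be non-negative integers such that
\[
\gamma_j:=\alpha_1^{e_1}\cdots\alpha_s^{e_s}/a_j\ne1\qquad(1\le j\le r).
\]
Let $A_i,h_j,V_j$ be positive integers with $h_1\le\dots\le h_r$ and
\[
A_i\ge h(\alpha_i),\qquad h_j\ge h(a_j),\qquad V_j\le v_p(\gamma_j-1).
\]
Assume that $V_j\le h_{j+1}$ for $j<r$, and let $B\ge\max\{3,(e_1+\dots+e_s)/h_1\}$. Then
\begin{equation}\label{mainforms}
\prod_{j=1}^r\frac{V_j}{h_j}\le(Cp^2)^d\,\bigl(d^4(\log B)^2\bigr)^r\,A_1\cdots A_s,
\end{equation}
where $C$ is an effectively computable absolute constant.
\end{theorem}

The point is that $A_1\cdots A_s$ occurs only once. Estimating each $V_j$ separately by \cite{Yu} would produce its $r$-th power. The rest of this section is devoted to the proof.

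\subsection*{Notation}
Put $L=\lceil10^5\log B\rceil$ and $e=(e_1,\dots,e_s)$. We use multi-index notation, and $|\mu|$ is the sum of the coordinates of $\mu$. Let
\[
\Gamma_0=\{\theta\in\Z^s: v_p(\alpha^\theta-1)\ge d+1\},\qquad \Gamma=\Gamma_0\times\Z^r .
\]
The index of $\Gamma$ in $\Z^d$ is at most $p^{d+1}$. Let $\T$ be the complex torus with character lattice $\Gamma$. By a \emph{polynomial} we mean a regular function $F=\sum_{m\in\Gamma}c_mX^m$ on $\T$. Let $Y_j$ be the character whose exponent is the $(s+j)$-th unit vector. Define $\xi\in\T$ by
\[
\xi^{(\theta,\mu)}=\alpha^\theta\gamma^{-\mu}=\alpha^{\theta-|\mu|e}a^\mu .
\]
In particular $Y_j(\xi)=\gamma_j^{-1}$. We shall use polynomials supported in the dilates $n\cK$, for real $n>0$, of the parallelotope
\[
\cK=\Bigl\{(\lambda+|\mu|e,\ \mu):\ 0\le\lambda_i\le\frac1{dA_i},\ \ 0\le\mu_j\le\frac1{dh_j}\Bigr\}.
\]
As $n\to\infty$, the set $n\cK\cap\Gamma$ has $(v+o(1))n^d$ elements, where
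\begin{equation}\label{vol}
v^{-1}\le p^{d+1}d^d\,A_1\cdots A_s\,h_1\cdots h_r .
\end{equation}

Define derivations $D_1,\dots,D_d$, and operators $D^{[t]}$ for $t\in\Z_{\ge0}^d$, by
\[
D_iX^m=m_iX^m,\qquad D^{[t]}X^m=\binom{m_1}{t_1}\cdots\binom{m_d}{t_d}X^m.
\]
Put
\[
\|t\|=Ld\,(t_1+\dots+t_s)+V_1t_{s+1}+\dots+V_rt_d,
\qquad
\nu_x(F)=\min\{\|t\|:D^tF(x)\ne0\}.
\]
The value of $\nu_x$ is unchanged if $D^t$ is replaced by $D^{[t]}$. Let $X_1,\dots,X_s$ be the characters given by a basis of $\Gamma_0$. Then $\nu_x$ is the weighted order at $x$ in the local coordinates $X_i/X_i(x)-1$, of weight $Ld$, and $Y_j/Y_j(x)-1$, of weight $V_j$. In particular, $\nu_x$ is a valuation. Finally, set
\[
\nu(F)=\min_{0\le\ell<L}\nu_{\xi^\ell}(F),\qquad
\nu'(F)=\min_{L\le\ell<2L}\nu_{\xi^\ell}(F).
\]
Let $U(n,T)$ be the space of polynomials $F$ supported in $n\cK$ with $\nu(F)\ge T$. Let $R(n,T)$ be its codimension among all polynomials supported in $n\cK$. Translation by $\xi^L$ shows that the condition $\nu'(F)\ge T$ has the same codimension.

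\subsection*{Arithmetic lemmas}
We first show that vanishing at the first $L$ points implies most of the vanishing conditions at the next $L$ points.

\begin{lemma}\label{schwarz}
Let $f$ be a polynomial with integer coefficients and $\nu(f)\ge\Delta\ge4Ld$. Then $v_p(f(\xi^u))\ge\Delta/8$ for every integer $u$.
\end{lemma}

\begin{proof}
Put $\tau=\lfloor\Delta/(4Ld)\rfloor\ge\Delta/(8Ld)$ and $\xi_i=X_i(\xi)$. View $f$ as a Laurent polynomial in the $X_i$ and $Y_j$, and set
\[
\varphi(z)=f(\xi_1^z,\dots,\xi_s^z,\gamma_1^{-u},\dots,\gamma_r^{-u}),\qquad z\in\Z_p.
\]
Then $\varphi(u)=f(\xi^u)$. Since $v_p(\xi_i-1)\ge d+1$, we have $\varphi\in\Z_p[[p^dz]]$.

Let $0\le\ell<L$. The expansion of $f$ at $\xi^\ell$ expresses $\varphi(\ell+z)$ as a convergent combination, with coefficients in $\Z_p$, of the products
\[
\prod_{i=1}^s(\xi_i^z-1)^{t_i}\prod_{j=1}^r(\gamma_j^{\ell-u}-1)^{t_{s+j}},\qquad\|t\|\ge\Delta.
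\]
Only terms with $t_1+\dots+t_s<\tau$ contribute to the first $\tau$ Taylor coefficients of $\varphi$ at $\ell$. These coefficients therefore have valuation at least $\Delta-Ld\tau\ge3\Delta/4$.

Divide $\varphi$ term by term by the monic polynomial $\Omega(z)=\prod_{0\le\ell<L}(z-\ell)^\tau$. This gives $\varphi=\Omega\varphi_1+\varphi_0$, where $\deg\varphi_0<L\tau$ and all coefficients of $\varphi_1$ have valuation at least $dL\tau\ge\Delta/8$. By partial fractions,
\[
\varphi_0(z)=\sum_{0\le\ell<L}\ \sum_{0\le i<\tau}c_{\ell,i}\,\frac{\Omega(z)}{(z-\ell)^{\tau-i}},
\]
where $c_{\ell,i}$ is the $i$-th Taylor coefficient at $\ell$ of $\varphi(z)\prod_{\ell'\ne\ell}(z-\ell')^{-\tau}$. The valuations of $\ell!\,(L-1-\ell)!$ and of each $\ell-\ell'$ are at most $L$. Hence $v_p(c_{\ell,i})\ge3\Delta/4-2L\tau\ge\Delta/2$, and the lemma follows on taking $z=u$.
\end{proof}

\begin{lemma}\label{rank}
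Let $n$ be sufficiently large, and suppose that
\[
T>\Delta\ge100\,H,\qquad\text{where}\quad H=3Ln+\frac{T\log B}{Ld}.
\]
Then the condition $\nu'(F)\ge T-\Delta$ defines a subspace of codimension at most $R(n,T)/7$ in $U(n,T)$.
\end{lemma}

\begin{proof}
Let $\rho$ be this codimension and $R=R(n,T)$. Consider the linear forms $F\mapsto D^{[t]}F(\xi^\ell)$, for $0\le\ell<2L$ and $\|t\|<T$, as the rows of a matrix with columns indexed by $n\cK\cap\Gamma$.

An exponent $(\theta,\mu)=(\lambda+|\mu|e,\mu)$ in $n\cK$ satisfies $\sum A_i\lambda_i+\sum h_j\mu_j\le n$. Thus $|\mu|\le n$ and $|\theta|\le Bn$. As $\binom{x}{i}\le(1+1/B)^xB^i$, the product of binomial coefficients in each entry is at most $\exp(2n+T\log B/(Ld))$. Multiply each row belonging to $\xi^\ell$ by the $\ell$-th power of
\[
\prod_i\operatorname{den}(\alpha_i)^{\lfloor n/(dA_i)\rfloor}\prod_j\operatorname{den}(a_j)^{\lfloor n/(dh_j)\rfloor},
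\]
where $\operatorname{den}$ is the denominator. This turns the factors $(\alpha^\lambda a^\mu)^\ell$ into integers not exceeding $\exp(2Ln)$. There are at most $\exp(n)$ columns. Hence each minor of order $R+\rho$ is an integer of absolute value at most $\exp((R+\rho)H)$.

There is a nonzero such minor formed with $R$ rows having $\ell<L$, and $\rho$ rows having $\ell\ge L$ and $\|t\|<T-\Delta$. The integer vectors annihilated by its first $R$ rows form a primitive sublattice of rank $\rho$ in $\Z^{R+\rho}$. Each of them defines a polynomial $F\in U(n,T)$, because these $R$ rows span all the conditions defining $U(n,T)$. Lemma \ref{schwarz}, applied to $D^{[t]}F$, shows that the last $\rho$ rows take values of valuation at least $\Delta/8$ on this sublattice. After a unimodular change of columns, we see that the minor has valuation at least $\rho\Delta/8$. Therefore
\[
\rho\Delta(\log2)/8\le(R+\rho)\Delta/100,
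\]
which gives $\rho\le R/7$.
\end{proof}

\subsection*{Geometric lemmas}
In the opposite direction, we now construct a polynomial which separates the two sets of $L$ points.

\begin{lemma}\label{mult}
Let $F\ne0$ be supported in $n\cK$. Let $Z\subset\T$ be an irreducible subvariety on which none of $Y_1,\dots,Y_r$ is constant. Then some $D^tF$ with $\|t\|\le Ldn$ does not vanish identically on $Z$.
\end{lemma}

\begin{proof}
Put $\nu_Z=\min_{x\in Z}\nu_x$ and $w_j=\max\{Ld,h_j\}$. The weights of $D_1,\dots,D_{s+j-1}$ are at most $w_j$. We claim that, if $f$ does not involve $Y_{j+1},\dots,Y_r$, then
\begin{equation}\label{loss}
\nu_Z(\partial f/\partial Y_j)=\nu_Z(D_{s+j}f)\ge\nu_Z(f)-w_j.
\end{equation}
Indeed, let $\|t\|<\nu_Z(f)-w_j$. Then $D^tf$ vanishes on $Z$, and so does $D_iD^tf$ for every $i\ne s+j$. Since $Y_j$ is not constant on $Z$, at a general point of $Z$ there is a tangent vector $\sum c_iD_i$ with $c_{s+j}\ne0$. Applying it to $D^tf$ shows that $D_{s+j}D^tf$ vanishes on $Z$. This proves \eqref{loss}.

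By repeated differentiation, pass from $F$ to its leading coefficient in $Y_r$, then to the leading coefficient of the latter in $Y_{r-1}$, and so on. By \eqref{loss}, the variable $Y_j$ lowers $\nu_Z$ by at most $nw_j/(dh_j)\le Ln$. We end with a nonzero polynomial whose terms all come from terms of $F$ with the same $\mu$. Its exponents $\theta_i$ thus lie in an interval of length at most $n/d$. A polynomial in $D_1,\dots,D_s$, of degree at most $n/d$ in each, turns it into a single monomial, which vanishes nowhere. Hence $\nu_Z(F)\le rLn+sLn=Ldn$.
\end{proof}

Let $\Theta^*$ be the supremum of $\nu(F)/n$, taken over all $n>0$ and all $F\ne0$ supported in $n\cK$. It is finite, since a polynomial of degree $O(n)$ in $D_1,\dots,D_d$ turns $F$ into a monomial.

\begin{lemma}\label{sep}
Suppose that $2Ld\le\Theta<\Theta^*$ and $V_r/h_r\ge d^2L\Theta$. Then there are $n'>0$ and a polynomial $G$ supported in $n'\cK$ such that
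\[
\nu(G)\ge n'\Theta/6,\qquad G(\xi^\ell)\ne0\quad(L\le\ell<2L).
\]
\end{lemma}

\begin{proof}
Choose $F\ne0$ supported in some $n\cK$ with $\nu(F)\ge n\Theta$. Replacing $F$ by a power, we may assume that $\tau:=\lceil n\Theta/(2V_r)\rceil\le n\Theta/V_r$. Put
\[
\mathcal F=\{D^tF:\|t\|\le Ldn\},\qquad g=\prod_{0\le\ell<L}(Y_r-\gamma_r^{-\ell})^\tau .
\]
All elements of $\mathcal F\cup\{g\}$ satisfy $\nu\ge n\Theta/2$. Since $\gamma_r$ is not a root of unity, $g(\xi^\ell)\ne0$ for $L\le\ell<2L$.

Let $\Pi_F$ and $\Pi_g$ be the Newton polytopes of $F$ and $g$. Let $y_j\in\Z^d$ be the vector $e$ followed by the $j$-th unit vector of $\Z^r$, and consider the Minkowski sum of segments
\[
\Sigma=L\tau\sum_{j=1}^r[y_j,y_r].
\]
Our hypothesis gives $rL\tau\le n/(dh_r)$, so that $\Sigma\subset n\cK$.

Let $\Pi$ be the Minkowski sum of $\cK$, $\Pi_F$, $\Pi_g$, $\Sigma$ and the Newton segments of the $Y_j-1$. Let $\cX\supset\T$ be the projective toric variety defined by $\Pi$. We use the following standard facts \cite[Chapters 3 and 6]{CLS}.
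\begin{itemize}
\item Each of these polytopes $\Pi'$ defines a nef $\Q$-Cartier divisor $[\Pi']$, and $[\Pi]$ is ample. Minkowski sums correspond to sums of divisors. For a lattice polytope, the global sections are the polynomials supported in it.
\item The characters $Y_j$ and $Y_r/Y_j$ extend to morphisms $\cX\to\mathbb P^1$. For every curve $\mathcal C\subset\cX$,
\begin{equation}\label{degrees}
[\Pi_g]\cdot\mathcal C=L\tau\deg(Y_r|_{\mathcal C}),\qquad
[\Sigma]\cdot\mathcal C=L\tau\sum_j\deg\bigl((Y_r/Y_j)|_{\mathcal C}\bigr).
\end{equation}
\item Each orbit $O$ is the quotient of $\T$ by a subtorus and determines a face $\Phi$ of $\Pi_F$. A section $f$ of $[\Pi_F]$ vanishes at a point of $O$ if and only if its part $f_\Phi$ supported on $\Phi$ vanishes on the fibre over that point. The point lies in the closure of this fibre.
\end{itemize}

View the elements of $\mathcal F$ as sections of $[\Pi_F]$, and $g$ as a section of $[\Pi_g]$. Let $\mathcal J$ be the ideal sheaf of their common zero scheme. Let $\pi:\widetilde\cX\to\cX$ be the blow-up of $\mathcal J$, with exceptional divisor $E$. We claim that
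\[
\mathcal H=\pi^*([\Pi_F]+[\Sigma])-E
\]
is nef.

Let $\widetilde{\mathcal C}$ be an irreducible curve in $\widetilde\cX$. If $(\pi^*[\Pi_F]-E)\cdot\widetilde{\mathcal C}\ge0$, there is nothing to prove, so assume the contrary. Then $\mathcal C=\pi(\widetilde{\mathcal C})$ is a curve, because $-E$ is $\pi$-ample. Moreover, all the sections of $\pi^*[\Pi_F]-E$ given by $\mathcal F$ vanish on $\widetilde{\mathcal C}$. Since $\mathcal F$ and $g$ generate $\mathcal J$, the section of $\pi^*[\Pi_g]-E$ given by $g$ does not vanish there. Hence
\begin{equation}\label{gbound}
(\pi^*[\Pi_g]-E)\cdot\widetilde{\mathcal C}\ge0.
\end{equation}
Let $O$ be the orbit containing the generic point of $\mathcal C$, and $\Phi$ the corresponding face. The inverse image $Z\subset\T$ of $\mathcal C\cap O$ is irreducible, and $D^t(F_\Phi)=(D^tF)_\Phi$ vanishes on it whenever $\|t\|\le Ldn$. We have $F_\Phi\ne0$, since $\Pi_F$ is the Newton polytope of $F$. By Lemma \ref{mult}, some $Y_j$ is a nonzero constant on $Z$, hence on $\mathcal C$. Now \eqref{degrees} gives $[\Pi_g]\cdot\mathcal C\le[\Sigma]\cdot\mathcal C$. Together with \eqref{gbound}, this proves the claim.

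Choose a rational number $0<\zeta<1$ such that a rational translate of $\zeta\Pi$ lies in $n\cK$. Such a translation does not change the $\Q$-linear equivalence class of the divisor. For a large integer $a$, the divisor $a\pi^*[\Pi]-E$ is ample. Therefore
\[
\mathcal H+\zeta\pi^*[\Pi]=\Bigl(1-\frac\zeta a\Bigr)\mathcal H+\frac\zeta a\,\pi^*([\Pi_F]+[\Sigma])+\frac\zeta a\,(a\pi^*[\Pi]-E)
\]
is ample, being the sum of a nef and an ample divisor \cite[Corollary 1.4.10]{Laz}. For $q$ sufficiently large and divisible, its $q$-th multiple is very ample, and $\pi_*\mathcal O(-qE)=\mathcal J^q$ by \cite[Lemma 5.4.24]{Laz}.

The points $\xi^\ell$ with $L\le\ell<2L$ lie outside the zero scheme of $\mathcal J$. A general section of this $q$-th multiple is therefore a polynomial $G$ which vanishes at none of them, is supported in $3qn\cK$, and lies in $\mathcal J^q$. Thus $\nu(G)\ge qn\Theta/2$, and we take $n'=3qn$.
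\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
We argue by induction on $r$, the empty product causing no difficulty. If $V_r/h_r<14\cdot10^5d^4L^2$, we discard $a_r$, and \eqref{mainforms} follows from the induction hypothesis, provided that $C$ is large enough. So we assume that
\begin{equation}\label{lastgap}
V_r/h_r\ge14\cdot10^5d^4L^2 .
\end{equation}

Put $\vartheta_0=10^5Ld$ and
\[
\phi(\vartheta)=\limsup_{n\to\infty}\frac{R(n,n\vartheta)}{n^d}.
\]
This function is non-decreasing. It vanishes for $\vartheta\le0$ and equals $v$ for $\vartheta>\Theta^*$. It is positive for $\vartheta>0$: if $0<\zeta<1$ and $\zeta\Theta^*<\vartheta$, then no nonzero polynomial supported in $\zeta n\cK$ belongs to $U(n,n\vartheta)$, so $\phi(\vartheta)\ge\zeta^dv$. Counting the conditions gives
\begin{equation}\label{count}
\phi(\vartheta)\le\frac{L\,\vartheta^d}{d!\,(Ld)^s\,V_1\cdots V_r}\qquad(\vartheta>0).
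\end{equation}

Let $\Theta<\Theta^*$ satisfy $\vartheta_0\le\Theta\le14d\vartheta_0$, and put $\sigma=\Theta/(14d)$. We claim that
\begin{equation}\label{doubling}
\phi(\vartheta)\le2\phi(\vartheta-\sigma)\qquad\text{for }\vartheta_0\le\vartheta\le2\Theta.
\end{equation}
By \eqref{lastgap}, Lemma \ref{sep} applies. For every large $n$, a suitable power $G_n$ of $G$ is supported in $(n/d)\cK$ and satisfies $\nu(G_n)\ge n\Theta/(7d)=2n\sigma$. Put
\[
n_1=\Bigl(1+\frac1d\Bigr)n,\qquad\Delta=\frac{n\vartheta}{28d},\qquad T=n\vartheta+\Delta,\qquad U=U(n,n(\vartheta-\sigma)).
\]
Since $\Delta\le n\sigma$, we have $G_nU\subset U(n_1,T)$. The condition $\nu'\ge n\vartheta$ has codimension at least $R(n,n\vartheta)-R(n,n(\vartheta-\sigma))$ in $U$. Multiplication by $G_n$ preserves $\nu'$, so the same lower bound holds for its codimension in $U(n_1,T)$. On the other hand,
\[
3Ln_1+\frac{T\log B}{Ld}\le\frac{8n\vartheta}{10^5d}\le\frac\Delta{100}.
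\]
As $T\le n_1\vartheta$, Lemma \ref{rank} yields
\[
R(n,n\vartheta)\le R(n,n(\vartheta-\sigma))+\tfrac17R(n_1,n_1\vartheta).
\]
We divide by $n^d$ and take upper limits. Since $(1+1/d)^d/7<1/2$, we obtain \eqref{doubling}.

If $\Theta^*>14d\vartheta_0$, then \eqref{doubling} with $\Theta=14d\vartheta_0$ gives $\phi(\vartheta_0)\le2\phi(0)=0$, which is impossible. If $2\vartheta_0\le\Theta^*\le14d\vartheta_0$, take $\Theta=2\Theta^*/3$. Then $\phi(2\Theta)=v$, and at most $28d$ applications of \eqref{doubling} give $v\le2^{28d}\phi(\vartheta_0)$. If $\Theta^*<2\vartheta_0$, then $v=\phi(2\vartheta_0)$.

In all cases $v\le2^{28d}\phi(2\vartheta_0)$. By \eqref{vol} and \eqref{count},
\[
\prod_{j=1}^r\frac{V_j}{h_j}\le p^{d+1}(2^{29}\cdot10^5)^d\,\frac{d^d}{d!}\,L\,(Ld)^r\,A_1\cdots A_s .
\]
Since $d^d/d!\le3^d$, this implies \eqref{mainforms}.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{Spart}]
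The numbers $c_1,c_2,c_3$ below are effectively computable in terms of $b$. We may assume that $N$ has exactly $k$ nonzero digits, and we write
\[
N=\sum_{i=1}^kd_ib^{n_i},\qquad N_j=\sum_{i=1}^jd_ib^{n_i},
\]
where $0=n_1<\dots<n_k$ and $1\le d_i<b$. Put
\[
M=\frac N{[N]_S},\qquad X=\frac{\log N}{\log3M},\qquad h_0=\lceil\log3M\rceil .
\]
We have to show that $X\le\delta^{-1}$. If $X\le3$ or $n_k\le h_0$, then $X$ is bounded in terms of $b$, and we are done because $Q\ge\log2$. Assume therefore that $X>3$ and $n_k>h_0$. Let $j_0<k$ be the largest index with $n_{j_0}\le h_0$.

Since $b$ does not divide $d_1$, there is a prime $p$ with $v_p(d_1)<v_p(b)$. All the $N_j$ have the same $p$-adic valuation as $d_1$. Hence
\[
v_p(N/N_j-1)\ge n_{j+1}v_p(b)-v_p(d_1)\ge n_{j+1}\qquad(j<k).
\]
Put $\alpha_i=q_i$ if $q_i\ne p$, and $\alpha_i=1$ otherwise. Put $e_i=v_{q_i}(N)$ and $A_i=\lceil\log q_i\rceil\le2\log q_i$. Then $N/\alpha^e$ is an integer not exceeding $bM$. For $j_0\le j<k$, set
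\[
a_j=\frac{N_j}{N/\alpha^e},\qquad V_j=n_{j+1},\qquad h_j=c_1\max\{n_j,h_0\},
\]
where $c_1=\lceil2\log b\rceil+1$. The $a_j$ are $p$-adic units with $h(a_j)\le h_j$, and $\alpha^e/a_j=N/N_j\ne1$. Furthermore, $V_j\le h_{j+1}$ for $j<k-1$, and
\[
e_1+\dots+e_s\le\frac{\log N}{\log 2}\le Xh_{j_0}.
\]
Theorem \ref{forms} thus applies with $r=k-j_0$ and $B=X$. The product telescopes:
\[
\prod_{j=j_0}^{k-1}\frac{V_j}{h_j}=\frac{n_k}{c_1^{\,r}h_0}\ge\frac X{c_2^{\,k}}.
\]
Since $(s+r)^{4r}\le(s+k)^{4k}\le\exp(4s)\,k^{4k}$, we get
\[
X\le c_3^{\,s+k}\,Q\,k^{4k}(\log X)^{2k}.
\]
Put $\eps'=\eps/(1+\eps)$. The inequality $\log X\le(2k/\eps')X^{\eps'/(2k)}$ now gives
\[
X^{1/(1+\eps)}\le c_3^{\,s+k}(2/\eps')^{2k}\,k^{6k}Q,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\beta:=1-6\eta-\eps$ is positive. Put $y=\beta\Psi(N)$ and suppose that $P[N]\le y$. All the terms $o(1)$ below are effective. By the Prime Number Theorem,
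\[
\omega(N)\le(1+o(1))\frac y{\log y}=(\beta+o(1))\frac{\log_2N}{\log_4N}.
\]
As $\log_2y=(1+o(1))\log_4N$, it follows that
\[
\sum_{q\mid N}\log_2q\le(\beta+o(1))\log_2N.
\]
The number $k$ of nonzero digits satisfies $k\log k\le\eta\log_2N$, and $k+\omega(N)=o(\log_2N)$. Hence \eqref{sum} gives
\[
1\le(1+\eps)(6\eta+\beta)+o(1)=1-\eps^2+o(1).
\]
This bounds $N$ effectively.
\end{proof}

\section{Additional remarks}

Theorem \ref{forms} applies to other sparse sums. The next statement has the constant $1$ where Theorem 4.1 of \cite{BK} has $1/(k-1)$.

\begin{theorem}
Let $g_1,\dots,g_k$ be positive integers with a common prime factor $p$, and let $\eps>0$. Every integer $N=1+g_1^{n_1}+\dots+g_k^{n_k}$, with $n_1,\dots,n_k\ge1$, which exceeds an effectively computable bound satisfies $P[N]>(1-\eps)\Psi(N)$.
\end{theorem}

\begin{proof}
Arrange the summands as $1=t_0<t_1\le\dots\le t_k$ and put $g=\max g_i$. Apply Theorem \ref{forms} to the prime factorization of $N$, with
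\[
a_j=t_0+\dots+t_{j-1},\qquad V_j=\lceil\log t_j/\log g\rceil,\qquad h_j=\lceil\log(kg)\rceil V_{j-1},
\]
for $1\le j\le k$, where $V_0=1$. The product telescopes, and we obtain
\[
\log_2N\le\sum_{q\mid N}\log_2q+O(\omega(N)+\log_3N).
\]
We conclude as in the proof of Theorem \ref{main}.
\end{proof}

For fixed $k$ and $S$, Theorem 1.1 of \cite{Bu1} gives $[N]_S<N^\eps$ for large $N$, but ineffectively. We end by showing that an effective version, and a prime factor of size $\log N$, follow from the effective $abc$ inequality in bounded degree. Here $h$ is the absolute logarithmic Weil height.

\begin{HV}
For all $D\ge1$ and $\eps>0$, there is an effectively computable $C(D,\eps)$ such that, for every number field $K$ of degree at most $D$ and every $x\in K\setminus\{0,1\}$,
\[
[K:\Q]\,h(x)\le(1+\eps)\Bigl(\log|\operatorname{disc}K|+\sum_{\mathfrak p}\log\operatorname{Norm}\mathfrak p\Bigr)+C(D,\eps).
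\]
The sum is over the prime ideals at which $x$ or $1-x$ is not a unit.
\end{HV}

This is the effective form of Vojta's conjecture for $\mathbb P^1\setminus\{0,1,\infty\}$. Mello \cite[Section 1]{Me} reports that a recent preprint of OpenAI gives a proof of an effective form of Vojta's conjecture for points of bounded degree. We have not examined that preprint, and we keep (V) as a hypothesis.

\begin{theorem}\label{cond}
Assume {\rm(V)}. Let $b,k\ge2$, let $\eps>0$, and let $S$ be a finite set of primes. Every integer $N$ which is not divisible by $b$, has at most $k$ nonzero digits, and exceeds an effectively computable bound satisfies
\[
[N]_S<N^\eps,\qquad P[N]>\Bigl(\frac1{k-1}-\eps\Bigr)\log N .
\]
\end{theorem}

\begin{proof}
We may assume that $N$ has exactly $k$ nonzero digits, and we use the notation $d_i,n_i,N_j$ of Section 3.

Let $q$ be a prime divisor of $b$. Let $j$ be the least index with $v_q(N_j)<n_{j+1}$, or $j=k$ if there is none. Then $v_q(N)=v_q(N_j)$. For $i<j$ we have $n_{i+1}\le(n_i+1)\log b/\log2$, so $v_q(N)$ is bounded in terms of $b$ and $k$. We may thus assume that no prime of $S$ divides $b$.

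Fix a large integer $W$. By Dirichlet's theorem, there are an integer $1\le D\le W^k$ and integers $m_i$ with $|Dn_i/n_k-m_i|\le1/W$ for all $i$. Put $t=\lfloor n_k/D\rfloor$, $T=b^t$ and $u=\lceil2t/W\rceil$. For large $N$ we have $|n_i-m_it|\le u$. The polynomial
\[
f(z)=\sum_id_i\,b^{\,u+n_i-m_it}z^{m_i}\in\Z[z]
\]
then has degree $D$ and Mahler measure at most $T^{5/W}$. It satisfies $f(0)\ne0$ and $f(T)=b^uN$.

Let $g\in\Z[z]$ be an irreducible factor of $f$ of degree $D'\ge1$, with leading coefficient $g_0$ and a root $\beta$. Put $K=\Q(\beta)$, $x=\beta/T$ and $E=D'(\log T)/W$. Note that $x\ne0,1$, and that $g$ also has Mahler measure at most $T^{5/W}$. For large $N$, and with absolute implied constants, we get
\[
D'h(x)\ge D'\log T-O(E),\qquad\log|g(T)|\le D'\log T+O(E),
\]
and $\log|\operatorname{disc}K|\le\log|\operatorname{disc}g|=O(E)$. The prime ideals above $S$ or dividing $b\,g_0\,g(0)$ contribute $O(E)$ to the sum in (V). At the others $x$ is a unit, and they contribute at most $\log|g(T)|-\log[g(T)]_S$. Hypothesis (V), with $1/W$ in place of $\eps$, yields $\log[g(T)]_S=O(E)$. Summing over the factors of $f$, including its content, we find $\log[N]_S=O((\log N)/W)$. This proves the first assertion.

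For the second, choose $j$ with $n_{j+1}-n_j\ge n_k/(k-1)$ and write $N=N_j+b^{n_{j+1}}N'$. Then $N_jN'\le b^2N^{1-1/(k-1)}$. Put $G=\gcd(N,N_j)$. Hypothesis (V) for $K=\Q$ and $x=N_j/N$ gives
\[
\log(N/G)\le(1+\eps/2)\Bigl(\log(bN'N_j/G)+\sum_{q\mid N}\log q\Bigr)+O(1).
\]
Hence $\sum_{q\mid N}\log q\ge(1/(k-1)-\eps/2)\log N-O(1)$, and the Prime Number Theorem completes the proof.
\end{proof}

Without (V), the following much weaker statement is beyond our method, because of the factor $Q$ in Theorem \ref{Spart}.

\begin{problem}
Prove directly that $P[N]/\Psi(N)$ tends to infinity when $N$ runs through the integers $2^m+2^n+1$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bu1} Y. Bugeaud, \emph{On the digital representation of integers with bounded prime factors}, Osaka J. Math. 55 (2018), 315--324; arXiv:1609.07926.

\bibitem{Bu2} Y. Bugeaud, \emph{On the Zeckendorf representation of smooth numbers}, arXiv:1909.03863.

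\bibitem{Bu3} Y. Bugeaud, \emph{On the binary representation of powers of $3$}, arXiv:2608.23017.

\bibitem{BK} Y. Bugeaud and H. Kaneko, \emph{On the digital representation of smooth numbers}, Math. Proc. Cambridge Philos. Soc. 165 (2018), 533--540; arXiv:1704.00432.

\bibitem{Ch} G. V. Chudnovsky, \emph{Linear forms in logarithms of rational numbers: an ineffective measure with the best possible exponent}, arXiv:2611.30820.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995), 193--219.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Dyson's lemma for polynomials in several variables (and the theorem of Roth)}, Invent. Math. 78 (1984), 445--490.

\bibitem{La} M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. 66 (1994), 181--199.

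\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, Berlin, 2004.

\bibitem{Lo} J. H. Loxton, \emph{Some problems involving powers of integers}, Acta Arith. 46 (1986), 113--123.

\bibitem{Ma} E. M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in logarithms of algebraic numbers. II}, Izv. Math. 64 (2000), 1217--1269.

\bibitem{Me} J. B. Mello, \emph{On effective integral points in abelian varieties minus several ample divisors}, arXiv:2612.40668.

\bibitem{St} C. L. Stewart, \emph{On the representation of an integer in two different bases}, J. reine angew. Math. 319 (1980), 63--72.

\bibitem{Yu} K. Yu, \emph{$p$-adic logarithmic forms and group varieties. III}, Forum Math. 19 (2007), 187--280.

\end{thebibliography}

\end{document}
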